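\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\lk}{\lesssim_\kappa}
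\newcommand{\lL}{\lesssim_\Lambda}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Randomly coupled differential equations\\ on the optimal time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $N\times N$ random matrix with a general variance profile and general correlations between $x_{ij}$ and $x_{ji}$. Erd\H{o}s, Kr\"uger and Renfrew computed the normalized trace of $f_1(X)f_2(X)^*$, for analytic $f_1,f_2$, with an error $N^{-1/2+\eps}$ and on spectral scales above $N^{-c\eps}$. Under weaker assumptions we prove their formula down to the optimal scale $N^{-1/2+\eps}$, with an error that is optimal on every scale and equals $N^{-1+\eps}$ on the macroscopic one. We deduce the asymptotics of the linear system coupled by $X$ up to the optimal time $N^{1/2-\eps}$, with no sign condition on the correlations. For non-negative correlations the critical decay $t^{-1/2}$ persists throughout this range. In general it fails, and we give an example with decay $t^{-1/4}$.
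\end{abstract}

\noindent{\bf AMS Subject Classification:} \texttt{60B20}, \texttt{15B52}.

\section{Introduction}

Linearizing the neural network model of \cite{SCS} at its fixed point leads to the system
\begin{equation}\label{ode}
\partial_tu_t=-u_t+gXu_t,\qquad u_t\in\C^N,
\end{equation}
with a random connectivity matrix $X$ and a coupling strength $g>0$. Reciprocal connections are modeled by a correlation between $x_{ij}$ and $x_{ji}$, see \cite{MBO}. Of most interest is the critical coupling, at which the limiting spectrum of $gX-1$ touches the imaginary axis.

Chalker and Mehlig \cite{CM,MC} predicted that at criticality $\|u_t\|_2^2$ decays like $t^{-1/2}$ for Gaussian elliptic matrices. Erd\H{o}s, Kr\"uger and Renfrew proved this for independent entries in \cite{EKR0} and for the elliptic ensemble in \cite{EKR}. The latter paper also treats matrices of \emph{elliptic type}, for which the law of $(x_{ij},x_{ji})$ depends on $(i,j)$. Its main theorem \cite[Theorem 2.10]{EKR} is the formula
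\begin{equation}\label{informal}
\frac1N\tr f_1(X)f_2(X)^*\approx\frac1{4\pi^2}\oint_\gamma\oint_\gamma f_1(\zeta_1)\ol{f_2(\zeta_2)}\,K(\zeta_1,\zeta_2)\,\dd\zeta_1\,\dd\ol\zeta_2,
\end{equation}
with a deterministic kernel $K$ and an error $N^{-1/2+\eps}$. It requires $\Delta\ge N^{-c\eps}$ for a small $c>0$, where $\Delta$ measures the separation of $\gamma$ from the limiting spectrum. The $t^{-1/2}$ law follows for times $t\le N^{c\eps}$, and for elliptic-type matrices only under the condition $\E x_{ij}x_{ji}\ge0$.

Our main theorem (Theorem~\ref{thm:main}) proves \eqref{informal} for all $\Delta\ge N^{-1/2+\eps}$. Informally, it says that
\[
\Big|\frac1N\tr(X-\zeta_1)^{-1}(X^*-\ol\zeta_2)^{-1}-K(\zeta_1,\zeta_2)\Big|\le N^\eps\,\frac{\Gamma(\zeta_1,\zeta_2)^2}{N\Delta},
\]
where $\Gamma$ is the natural size of $K$. Up to the factors $N^\eps$, neither the error nor the range can be improved. We then solve \eqref{ode} asymptotically for $t\le N^{1/2-\eps}$ and for correlations of any sign or phase (Theorem~\ref{thm:ode}). The decay exponent is determined by the order of contact between the limiting spectrum and the imaginary axis, and it is not always $1/2$. We also show that, away from the origin, the eigenvalues concentrate near the self-consistent pseudospectrum. This was left open after Theorem 2.5 of \cite{EKR}.

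For independent entries the scale $N^{-1/2}$ has been reached in related problems. The spectral radius was located on this scale in \cite{AEK}, see also \cite{Han}. Two-resolvent local laws for the Hermitization of an i.i.d.\ matrix were proved in the bulk in \cite{CES} and up to the edge in \cite{CEX1,CEX2}. For the elliptic ensemble, a local law in the bulk was obtained in \cite{AK}. These results do not cover elliptic-type matrices.

Our proof uses no Hermitization and no comparison with Gaussian matrices. We build $X$ one row and column at a time, and we move the spectral parameter so that traces of resolvent products become martingales up to controllable errors. This is a discrete variant of the method of characteristics \cite{HL,SW}; see \cite{HK} for another non-Gaussian flow. Compensating rank one updates by a moving spectral parameter is also the idea of the barrier method \cite{BSS,CT}. Organizing the traces into loops, with one propagator for each diagonal weight, is modeled on the loop hierarchy of Yau and Yin \cite{YY}. The minors of i.i.d.\ matrices have been studied for their own sake in \cite{CEK}.

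\medskip
{\it Notations.} We write $\tr_N=\frac1N\tr$, and $\avg u=\frac1N\sum_iu_i$, $\avg{u,v}=\avg{\ol uv}$, $\|u\|_2^2=\avg{u,u}$ for vectors. Products and functions of vectors are taken entry-wise, $1$ is the constant vector, and $D_u$ is the diagonal matrix with diagonal $u$. For a matrix $A$, the operator norms induced by the Euclidean and maximum norms are $\|A\|$ and $\|A\|_\infty$. Its spectral radius is $\mathfrak r(A)$, and $|A|_p=(\tr|A|^p)^{1/p}$ is its unnormalized Schatten norm. The projection onto the first $n$ coordinates is $\Pi_n$.

\section{Setup and main results}

Let $X=(x_{ij})\in\C^{N\times N}$, and define $S$ and $T$ by $s_{ij}=\E|x_{ij}|^2$ and $t_{ij}=\E x_{ij}x_{ji}$. We always assume the following.
\begin{itemize}
\item[(A)] ({\it Centered entries}) $\E x_{ij}=0$.
\item[(B)] ({\it Finite moments}) $\E|x_{ij}|^p\le\varphi_pN^{-p/2}$ for every $p\in\mathbb N$.
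\item[(C)] ({\it Independence}) The pairs $(x_{ij},x_{ji})$, $i<j$, and the entries $x_{ii}$ are jointly independent.
\item[(D)] ({\it Non-Hermiticity}) $|t_{ij}|\le\varrho\sqrt{s_{ij}s_{ji}}$ for $i\ne j$, with a constant $\varrho<1$.
\item[(E)] ({\it Primitivity}) $[S^L]_{ij}\ge c_0/N$ for all $i,j$.
\end{itemize}
Two more assumptions enter the applications but not the main theorem.
\begin{itemize}
\item[(F)] $[(S^*S)^L]_{ij}\ge c_0/N$ for all $i,j$.
\item[(G)] The indices can be partitioned into intervals of length at least $c_0N$ so that $\|t_{\cdot i}-t_{\cdot j}\|_2\le C_0N^{-1}(|i-j|/N)^{1/2}$ whenever $i,j$ lie in the same interval.
\end{itemize}
Together, (A)--(G) are the standing assumptions of \cite{EKR}, with H\"older continuity in the piecewise form allowed there. The constants $\varphi_p,\varrho,L,c_0,C_0$ are the \emph{model parameters}. An event holds \emph{with very high probability} if its probability is at least $1-C_\nu N^{-\nu}$ for every $\nu$. Here $C_\nu$ depends on $\nu$, the model parameters, and the fixed parameters $\eps,\xi$ of the statement.

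\subsection{Analytic observables}

Following \cite{EKR}, let $\cR$ be the set of $\zeta\in\C$ for which the \emph{extraspectral Dyson equation}
\begin{equation}\label{EDE}
1+(\zeta+Tb)b=0
\end{equation}
has a solution $b=b(\zeta)\in\C^N$ with $r(\zeta):=\mathfrak r(D_{|b|^2}S)<1$. Its complement $\cR^c$ is the \emph{self-consistent pseudospectrum}. The set $\cR^c$ is compact, and $b$ is unique and holomorphic on $\cR$ with $\zeta b(\zeta)\to-1$ at infinity; see \cite[Proposition 2.4]{EKR} and Section~\ref{sec:minors}. For $\zeta,\zeta_1,\zeta_2\in\cR$ we write $b_j=b(\zeta_j)$ and set
\[
\Delta_\zeta:=\min\{r(\zeta)^{-1}-1,1\},\quad P:=\big(D_{b_1\ol b_2}^{-1}-S\big)^{-1},\quad K(\zeta_1,\zeta_2):=\avg{P1},\quad\Gamma(\zeta_1,\zeta_2):=1+\|P\|_\infty .
\]
We denote the right side of \eqref{informal} by $\mathcal K(f_1,f_2)$.

\begin{theorem}[Optimal limits of analytic observables]\label{thm:main}
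Assume (A)--(E). There is $c_*>0$, depending only on $L$, with the following property. For $\eps\in(0,1/2)$ let
\[
\cR^\eps:=\big\{\zeta\in\cR:\ \Delta_\zeta\ge N^{-1/2+\eps},\ \|b(\zeta)\|_\infty\le N^{c_*\eps}\big\}.
\]
Then the following statements hold on an event of very high probability.
\begin{itemize}
\item[(i)] $X$ has no eigenvalue in $\cR^\eps$.
\item[(ii)] For all $\zeta_1,\zeta_2\in\cR^\eps$,
\begin{equation}\label{main}
\big|\tr_N(X-\zeta_1)^{-1}(X^*-\ol\zeta_2)^{-1}-K(\zeta_1,\zeta_2)\big|\le N^\eps\,\frac{\Gamma(\zeta_1,\zeta_2)^2}{N\min\{\Delta_{\zeta_1},\Delta_{\zeta_2}\}} .
\end{equation}
\item[(iii)] Let $\cD\supset\C\setminus\cR^\eps$ be any bounded open set whose positively oriented boundary $\gamma$ consists of finitely many rectifiable Jordan curves. For all $f_1,f_2$ analytic near $\ol{\cD}$,
\[
\big|\tr_Nf_1(X)f_2(X)^*-\mathcal K(f_1,f_2)\big|\le\frac{N^\eps}{N\min_\gamma\Delta_\zeta}\oint_\gamma\oint_\gamma|f_1(\zeta_1)f_2(\zeta_2)|\,\Gamma(\zeta_1,\zeta_2)^2\,|\dd\zeta_1||\dd\zeta_2| .
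\]
\end{itemize}
\end{theorem}

The bound on $b$ replaces the condition $|\zeta|\ge N^{-c\eps}$ of \cite{EKR}, which serves there to bound $b$ by means of (G). The next proposition translates $b$, $\Delta$ and $\Gamma$ into geometric terms. Let $\cC$ be the convex hull of $\cR^c$.

\begin{proposition}\label{prp:geo}
Assume (A)--(G) and fix $\xi>0$. The set $\cC$ contains a disc of radius $\sim1$ around the origin. For $\zeta,\zeta_1,\zeta_2\in\cR$ of modulus at least $\xi$ we have, with constants depending on $\xi$, that $\|b(\zeta)\|_\infty\lesssim1$ and
\begin{align}
\Delta_\zeta&\gtrsim\min\big\{1,\ \dist(\zeta,\cC)+\dist(\zeta,\cR^c)^2\big\},\label{geoDelta}\\
\Gamma(\zeta_1,\zeta_2)^{-1}&\gtrsim\min\big\{1,\ \Delta_{\zeta_1}+\Delta_{\zeta_2}+|\nabla r(\zeta_2)||\zeta_1-\zeta_2|+|\zeta_1-\zeta_2|^2\big\}.\label{geoGamma}
\end{align}
\end{proposition}

\begin{corollary}\label{cor:geo}
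Assume (A)--(G) and fix $\eps,\xi>0$. With very high probability, all eigenvalues of $X$ lie within distance $N^{-1/2+\eps}$ of $\cC$, and those of modulus at least $\xi$ lie within distance $N^{-1/4+\eps}$ of $\cR^c$. Moreover, for all $d\in[N^{-1/2+\eps},1]$ and all $f_1,f_2$ analytic on and inside $\gamma=\{\zeta:\dist(\zeta,\cC)=d\}$,
\begin{equation}\label{L2}
\big|\tr_Nf_1(X)f_2(X)^*-\mathcal K(f_1,f_2)\big|\le\frac{N^\eps}{Nd^2}\,\|f_1\|_{L^2(\gamma)}\|f_2\|_{L^2(\gamma)} .
\end{equation}
\end{corollary}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:products}, and the last two statements in Section~\ref{sec:geometry}.

\subsection{The differential equation}

Let $u_t$ solve \eqref{ode} with $u_0$ uniform on the sphere $\{\|u\|_2=1\}$, and let $\E_{u_0}$ be the expectation over $u_0$. Set $\zeta^*:=\max_{\zeta\in\cR^c}\re\zeta$. For $y\in\R$ let
\[
\phi(y):=\sup\{x\in\R:x+\ii y\in\cR^c\},\qquad\omega(y):=\lim_{x\downarrow\phi(y)}(x-\phi(y))\,K(x+\ii y,x+\ii y),
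\]
whenever the limit exists. Thus $\phi$ parametrizes the right boundary of $\cR^c$.

\begin{theorem}[Asymptotics of the ODE system]\label{thm:ode}
Assume (A)--(G). There is $\delta\sim1$ such that $Y:=\{y:\phi(y)>\zeta^*-\delta\}$ is open, $\phi$ and $\omega$ are real analytic on $Y$ with each derivative of size $O(1)$, and $\omega\sim1$ on $Y$. For every $\eps>0$, with very high probability,
\begin{equation}\label{odeformula}
\E_{u_0}\|u_t\|_2^2=\Big[1+O\Big(e^{-\delta gt}+N^\eps\frac{(1+gt)^2}N\Big)\Big]\,\frac1\pi\int_Ye^{2t(g\phi(y)-1)}\,\omega(y)\,\dd y
\end{equation}
holds simultaneously for all $g>0$ and $t\ge0$ with $gt\le N^{1/2-\eps}$.
\end{theorem}

\begin{corollary}\label{cor:ode}
Assume (A)--(G). With very high probability the following hold for $C\le gt\le N^{1/2-\eps}$.
\begin{itemize}
\item[(i)] If $t_{ij}\ge0$ for all $i,j$, then $|\phi''(0)|\sim1$ and
\[
\E_{u_0}\|u_t\|_2^2=\frac{\omega(0)\,e^{2t(g\zeta^*-1)}}{\sqrt{\pi|\phi''(0)|\,gt}}\Big[1+O\Big(\frac1{gt}+N^\eps\frac{(gt)^2}N\Big)\Big].
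\]
\item[(ii)] For any $T$ and $g=1/\zeta^*$, we have $t^{-1/2}\lesssim\E_{u_0}\|u_t\|_2^2\lesssim1$.
\item[(iii)] Let $g=1/\zeta^*$, and let $NS$ and $NT$ be block constant with values and block proportions independent of $N$. Then $\zeta^*-\phi$ has finitely many zeros, all of finite even order. If the largest order is $2m$, then $\E_{u_0}\|u_t\|_2^2=(A+o(1))\,t^{-1/(2m)}$ as $t,N\to\infty$, for some $A>0$.
\end{itemize}
\end{corollary}

Both statements are proved in Section~\ref{sec:long}. We do not describe the transition at times of order $N^{1/2}$.

\subsection{Examples}

The examples show in which sense the results are sharp. The longer computations are in the appendix.

\begin{example}[Range and error are optimal]\label{ex:ginibre}
Let $X$ be a complex Ginibre matrix, so that $\cR=\{|\zeta|>1\}$ and $K=(\zeta_1\ol\zeta_2-1)^{-1}$. With probability tending to one, the largest real part of an eigenvalue is $1+(1+o(1))\sqrt{\log N/(8N)}$, see \cite{CESX}. Hence Theorem~\ref{thm:main}(i) fails for $\eps=0$. For $g=1$ we also get $\E_{u_0}\|u_t\|_2^2\ge N^{-1}e^{2t/\sqrt N}$, so the decay is lost by the time $N^{1/2+\eps}$.

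Now let $\zeta_1,\zeta_2$ be any points with $N^{-1/2+\eps}\le|\zeta_j|-1\le1/2$. If $N^\eps$ is replaced by $N^{-\eps}$, then \eqref{main} does not hold with very high probability at $(\zeta_1,\zeta_2)$.
\end{example}

\begin{example}[Assumptions (D) and (E) cannot be omitted]\label{ex:hyp}
A GUE matrix satisfies all assumptions except (D). Here $b$ is the Stieltjes transform of the semicircle law, and $\Delta_\zeta\sim\sqrt{\zeta-2}$ for $2<\zeta<3$. The largest eigenvalue exceeds $2+N^{-2/3}$ with probability $\gtrsim1$, so Theorem~\ref{thm:main}(i) fails for $\eps<1/6$. An upper triangular $3\times3$ block matrix with six independent Ginibre blocks satisfies (A)--(D), and for it Theorem~\ref{thm:main}(ii) fails.
\end{example}

\begin{example}[Decay $t^{-1/4}$]\label{ex:quartic}
Split the indices into two groups of sizes $N_1$ and $\alpha N_1$. Take Gaussian entries with
\[
s_{ij}=\frac\alpha{N_1},\ t_{ij}=0\ \text{ in the first group},\qquad s_{ij}=\frac1{\sqrt\alpha\,N_1},\ t_{ij}=-\frac a{N_1}\ \text{ between the groups},
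\]
and $x_{ij}=0$ within the second group. For every small rational $\alpha>0$ there is $a$ close to $1/2$ such that Corollary~\ref{cor:ode}(iii) applies with $m=2$. Thus the $t^{-1/2}$ law of \cite[Theorem 2.6]{EKR} becomes false without its sign condition, although the correlation coefficient $-a\sqrt\alpha$ is as small as we like.
\end{example}

\subsection{Strategy of proof}

This subsection is only for orientation. Put $G=(X-\zeta)^{-1}$ and $\Delta=\Delta_\zeta$. One expects $G$ to have about $\cN=N\Delta^2$ singular values of the maximal order $\Delta^{-3/2}$. Thus a trace of $k\ge2$ resolvents should be at most of order $\cN\Delta^{-3k/2}$, with fluctuations of order $\Delta^{-3k/2}$. Each place where $G(\zeta_1)$ meets $G(\zeta_2)^*$ should gain a factor $\Delta\Gamma$.

We propagate such bounds from the $(n-1)\times(n-1)$ corner of $X$ to the $n\times n$ corner. The Schur complement formula produces three kinds of drift. A longer trace is cancelled by a shift of the spectral parameter. Traces of the same length are cancelled by a change of the diagonal weights between the resolvents. What remains involves only shorter traces. The fluctuations do involve longer traces, but they are controlled by Schatten norms, and the system closes at length twelve. The only small parameter needed is $1/\cN$.

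\medskip
{\it Conventions.} Throughout, $N$ is sufficiently large. We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ with $C$ depending on the model parameters, and $a\sim b$ for positive $a,b$ with $a\lesssim b\lesssim a$. Given $\kappa\ge2$, we write $a\lk b$ if $a\lesssim\kappa^Cb$ with $C$ depending only on $L$.

\section{Self-consistent pseudospectrum and stability}

\subsection{Stability along the minors}\label{sec:minors}

Fix $\zeta_1,\zeta_2\in\cR$ and write $r_j=r(\zeta_j)$. By (E), the matrix $D_{|b_j|^2}S$ has a positive Perron eigenvector $v_j$, which we normalize by $\avg{v_j}=1$. Set
\[
\pi^j:=r_j^{-1}D_{v_j}^{-1}D_{|b_j|^2}SD_{v_j},\qquad\pi:=\tfrac12(\pi^1+\pi^2),\qquad B:=D_{\sqrt{v_1v_2}}^{-1}D_{b_1\ol b_2}SD_{\sqrt{v_1v_2}} .
\]
The matrices $\pi^j$ and $\pi$ are stochastic, and
\begin{equation}\label{Bpi}
|B_{ik}|=\big(r_1r_2\,\pi^1_{ik}\pi^2_{ik}\big)^{1/2}\le\sqrt{r_1r_2}\,\pi_{ik}.
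\end{equation}
In particular $\|B\|_\infty<1$, so $P$ exists. The symmetric matrix with entries $|B_{ik}B_{ki}|^{1/2}$ has norm at most $\sqrt{r_1r_2}$, because $2|f_if_k||B_{ik}B_{ki}|^{1/2}\le|f_i|^2|B_{ik}|+|f_k|^2|B_{ki}|$. Using $|t_{ik}|\le\sqrt{s_{ik}s_{ki}}$ and (D), we obtain
\begin{equation}\label{Tbound}
\big\|D_{\sqrt{b_1b_2}}\,T\,D_{\sqrt{b_1b_2}}\big\|\le\min\big\{\sqrt{r_1r_2},\ \varrho+C\|b_1b_2\|_\infty/N\big\}.
\end{equation}
Subtracting the equations \eqref{EDE} at $\zeta_1$ and $\zeta_2$ now gives
\begin{equation}\label{Lip}
b_1-b_2=(\zeta_1-\zeta_2)\big(D_{b_1b_2}^{-1}-T\big)^{-1}1 .
\end{equation}
These computations apply to any two solutions with $r_j<1$. So they show under (A)--(E) alone that $b$ is unique and, by the implicit function theorem, that $\cR$ is open and $b$ is holomorphic. A contraction argument shows that
\begin{equation}\label{large}
\zeta\in\cR,\qquad\|b(\zeta)\|_\infty\le2/|\zeta|,\qquad r(\zeta)\le1/e\qquad\text{if }|\zeta|\ge C .
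\end{equation}

We now introduce four labels $\sigma\in\{1,2,1^*,2^*\}$. For $j=1,2$ put $X^j=X$, $X^{j^*}=X^*$, $b^j=b_j$ and $b^{j^*}=\ol b_j$. The matrix with entries $S^{\sigma\tau}_{ik}:=\E X^\sigma_{ik}X^\tau_{ki}$ is one of $S,S^t,T,\ol T$, and
\begin{equation}\label{sym}
S^{\tau\sigma}=(S^{\sigma\tau})^t,\qquad S^{\tau^*\sigma^*}=\ol{S^{\sigma\tau}} .
\end{equation}
A \emph{type} $(\sigma,\tau)$ is \emph{alternating} if exactly one of its labels is starred. It is \emph{mixed} if $\{\sigma,\tau\}$ is $\{1,2^*\}$ or $\{2,1^*\}$. For $0\le n\le N$ let $P_n^{\sigma\tau}$ be the inverse of the upper left $n\times n$ corner of $D_{b^\sigma b^\tau}^{-1}-S^{\sigma\tau}$. All inverses of corners are padded with zeros to size $N\times N$. Finally, set
\[
\Delta_*:=\min\{\Delta_{\zeta_1},\Delta_{\zeta_2}\},\qquad\Delta_n:=\Delta_*+1-\frac nN,\qquad\mu_n:=\max\{\Delta_*,\Gamma(\zeta_1,\zeta_2)^{-1}\}+1-\frac nN .
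\]

\begin{lemma}\label{lem:P}
Suppose $|\zeta_j|+\|b_j\|_\infty\le\kappa$ for $j=1,2$, where $2\le\kappa\le N^{1/4}$. Then all $P_n^{\sigma\tau}$ exist, and
\[
\|P_n^{\sigma\tau}\|_\infty\lk\begin{cases}1&\text{for non-alternating types},\\ \Delta_n^{-1}&\text{for alternating types},\\ \mu_n^{-1}&\text{for mixed types}.\end{cases}
\]
Moreover, $(P_n^{\sigma\tau})_{nn}-b_n^\sigma b_n^\tau\lk(N\Delta_n)^{-1}$.
\end{lemma}

\begin{proof}
Drop the type, write $D=D_{b^\sigma b^\tau}$, and restrict all matrices to the corner. From $P_n=D+DSD+DSP_nSD$ and (B) we get
\begin{equation}\label{entries}
\max_{i,k}|(P_n-D)_{ik}|\lk N^{-1}\big(1+\min\{\|P_n\|,\|P_n\|_\infty\}\big).
\end{equation}
So the last claim follows from the norm bounds, and transposition does not affect those bounds. For non-alternating types they follow from \eqref{Tbound} and \eqref{entries}.

It remains to treat the type $(1,2^*)$, where $\zeta_1=\zeta_2$ is allowed. By \eqref{EDE} we have $1/|b_j|\lesssim\kappa$. Hence (B) and (E) give $1\lk v_j\lk1$, and then $1\lk N(\pi^L)_{ik}$. By \eqref{Bpi},
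\[
\|(\Pi_nB\Pi_n)^L\|_\infty\le\sqrt{r_1r_2}\,\|\pi^L\Pi_n\|_\infty\le\frac{1-c\kappa^{-C}(1-n/N)}{1+\Delta_*}.
\]
The Neumann series yields $\|P_n\|_\infty\lk\Delta_n^{-1}$. Next, $P_n$ is the upper left corner of $(D_{b_1\ol b_2}^{-1}-S\Pi_n)^{-1}$, and $\|S-S\Pi_n\|_\infty\lesssim1-n/N$. Thus $\|P_n\|_\infty\le2\Gamma$ if $1-n/N\le c/\Gamma$. The two bounds together give $\|P_n\|_\infty\lk\mu_n^{-1}$.
\end{proof}

\subsection{Geometry of $\cR$}\label{sec:geometry}

In this subsection we assume (A)--(G), and constants may depend on $\xi$. It is not used in Section~\ref{sec:products}.

\begin{lemma}\label{lem:local}
Let $\zeta_0\in\ol{\cR}$ with $\xi\le|\zeta_0|\le1/\xi$. There is a disc $\D$ of radius $\sim1$ around $\zeta_0$ with the following properties.
\begin{itemize}
\item[(i)] $b$ extends from $\D\cap\cR$ to a holomorphic solution of \eqref{EDE} on $\D$ with $|b|\sim1$. If $r,K,\Gamma$ are defined through this extension, then $\D\cap\cR=\{\zeta\in\D:r(\zeta)<1\}$.
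\item[(ii)] There are functions $\lambda,a=O(1)$ on $\D^2$, holomorphic in $(\zeta_1,\ol\zeta_2)$, such that
\[
\lambda(\zeta,\zeta)=r(\zeta),\qquad a(\zeta,\zeta)\sim1,\qquad K=\frac a{1-\lambda}+O(1),\qquad\Gamma\sim\frac1{|1-\lambda|}.
\]
Moreover, $|\lambda|<1$ on $(\D\cap\cR)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Since the radius will be uniform, we may assume $\zeta_0\in\cR$. For (i) we follow \cite[Lemmas 4.7 and 4.8]{EKR}. On $\cR$, \eqref{EDE} and \eqref{Tbound} give $\|b\|_2\le2/|\zeta|$. For $|\zeta|\ge\xi/2$, assumption (G) then gives $|b_i^{-1}-b_k^{-1}|^2\lesssim|i-k|/N$ within each interval, where subscripts denote entries. Therefore
\[
1\gtrsim\|b\|_2^2\gtrsim\int_0^{c_0/2}\frac{\dd x}{|b_i|^{-2}+x}=\log\big(1+c_0|b_i|^2/2\big).
\]
So $b$ is bounded, and $|b|\sim1$ for bounded $\zeta$ by \eqref{EDE}. By Lemma~\ref{lem:P}, $\|(D_{b^2}^{-1}-T)^{-1}\|_\infty\lesssim1$. The implicit function theorem in the maximum norm provides a solution on $\D$ that is unique in a ball of radius $\sim1$ around $b(\zeta_0)$. By \eqref{Lip} it agrees with $b$ on all of $\D\cap\cR$. This proves (i).

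At $\zeta_1=\zeta_2=\zeta_0$ the matrix $D_{b_1\ol b_2}S$ is conjugate to $r(\zeta_0)\pi$ by a diagonal matrix with entries $\sim1$, and $r(\zeta_0)\sim1$. Since $(\pi^L)_{ik}\gtrsim1/N$, Doeblin's argument shows that $\pi^k$ converges to its Perron projection in $\|\cdot\|_\infty$ at a uniform exponential rate. We shrink $\D$ and apply analytic perturbation theory. On $\D^2$ the matrix $D_{b_1\ol b_2}S$ has a simple leading eigenvalue $\lambda$ with a bounded spectral projection $Q$, and $(1-D_{b_1\ol b_2}S)^{-1}(1-Q)$ is bounded. This gives (ii) with $a=\avg{Q(b_1\ol b_2)}$. The bound $|\lambda|<1$ follows from \eqref{Bpi}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:geo}]
The bound on $b$ follows from Lemma~\ref{lem:local} and \eqref{large}. By \eqref{large} we may assume in \eqref{geoDelta} and \eqref{geoGamma} that all spectral parameters are bounded.

\emph{The convex hull.} The function $\log r$ is the locally uniform limit on $\cR$ of $k^{-1}\log\avg{(D_{|b|^2}S)^k1}$. The argument of this logarithm is a sum of squared moduli of holomorphic functions, so $\log r$ is subharmonic. Let $\mathbb H$ be an open half-plane disjoint from $\cC$. By \eqref{large} and the maximum principle, $-\log r$ dominates on $\mathbb H$ the harmonic measure of $\partial\mathbb H\cap\{|\zeta|>C\}$. The Poisson kernel gives
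\begin{equation}\label{hull}
\Delta_\zeta\gtrsim\min\{1,\dist(\zeta,\cC)\},
\end{equation}
with a constant independent of $\xi$. Now suppose $\zeta\in\partial\mathbb H$ with $\xi\le|\zeta|\le1/\xi$, and let $\nu$ be the unit normal pointing into $\mathbb H$. For small $x>0$, \eqref{hull} and Lemma~\ref{lem:local} give
\[
cx\le1-r(\zeta+x\nu)\le1-r(\zeta)-x\partial_\nu r(\zeta)+Cx^2 .
\]
Choosing a small $x\sim1$, we find
\begin{equation}\label{hopf}
-\partial_\nu r(\zeta)\ge c-C(1-r(\zeta)).
\end{equation}

Let $R=\max_{\cR^c}|\zeta|$. The subharmonic function $\log(|\zeta|^2r(\zeta))$ tends to $\log\mathfrak r(S)$ at infinity, so $R^2\ge\mathfrak r(S)\gtrsim1$. At a point of $\cR^c$ of modulus $R$ we have $r=1$, and $|\nabla r|\gtrsim1$ by \eqref{hopf}. As the second derivatives of $r$ are bounded, $\cR^c$ contains a disc of radius $\sim1$. Since $b(-\zeta)=-b(\zeta)$, we have $\cC=-\cC$. Hence $\cC$ contains the disc of the same radius around the origin.

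\emph{Proof of \eqref{geoGamma}.} We have $\Gamma\sim\|(1-B)^{-1}\|_\infty$. Let $\|f\|_\infty=1$ and $\beta:=\|(1-B)f\|_\infty$. We claim that
\begin{equation}\label{quad}
\Delta_{\zeta_1}+\Delta_{\zeta_2}+|\zeta_1-\zeta_2|^2\lesssim\beta,
\end{equation}
and may assume that $\beta$ is small. By \eqref{Bpi}, $|f|\le\pi^L|f|+L\beta$. Evaluating this at a maximum of $|f|$ gives $\avg{1-|f|}\lesssim\beta$, and so $\re\avg{f,Bf}\ge1-C\beta$. Put $\psi=f\sqrt{v_1/v_2}$. Expanding the square yields
\[
\frac1N\sum_{i,k}s_{ik}\frac{v_{2,k}}{v_{1,i}}\,|b_{1,i}\psi_k-b_{2,i}\psi_i|^2\le r_1+r_2-2\re\avg{f,Bf}\le r_1+r_2-2+C\beta .
\]
Thus both $\Delta_{\zeta_1}+\Delta_{\zeta_2}$ and the left side are $O(\beta)$. By the triangle inequality, $\frac1N\sum_{k,l}M_{kl}|\psi_k-\psi_l|^2\lesssim\beta$ holds for $M=S^*S$, and then for $M=(S^*S)^L$. So (F) gives $\|\psi-\avg\psi\|_2^2\lesssim\beta$, whence $|\avg\psi|\sim1$. We may therefore replace $\psi$ by $\avg\psi$ on the left side of the last display, at a cost $O(\beta)$. The row sums of $S$ are $\sim1$, so $\|b_1-b_2\|_2^2\lesssim\beta$. Since $\zeta=-1/b-Tb$, this proves \eqref{quad}.

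The gradient term matters only when $|\zeta_1-\zeta_2|$ is small. In that case Taylor expansion of $\lambda$, Lemma~\ref{lem:local}(ii) and \eqref{quad} give
\[
|\nabla r(\zeta_2)||\zeta_1-\zeta_2|\lesssim|1-\lambda(\zeta_1,\zeta_2)|+\Delta_{\zeta_2}+|\zeta_1-\zeta_2|^2\lesssim\Gamma^{-1}.
\]

\emph{Proof of \eqref{geoDelta}.} Suppose the disc of radius $d\le c$ around $\zeta$ lies in $\cR$. On this disc $1-\lambda(\cdot,\zeta)$ is holomorphic with positive real part, and it is real at the center. For $|\zeta_1-\zeta|=d/2$, Carath\'eodory's inequality and \eqref{geoGamma} give $d^2\lesssim|1-\lambda(\zeta_1,\zeta)|\le3(1-r(\zeta))$. Together with \eqref{hull} this proves \eqref{geoDelta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geo}]
Apply Theorem~\ref{thm:main} with $\eps/2$. The claims on the eigenvalues follow from Proposition~\ref{prp:geo}. On $\gamma$ we have
\begin{equation}\label{regular}
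\Delta_\zeta\gtrsim d,\qquad\Delta_\zeta+|\nabla r(\zeta)|\gtrsim1,
\end{equation}
by \eqref{hull} and \eqref{hopf}. So $\Gamma\lesssim(d+|\zeta_1-\zeta_2|)^{-1}$ on $\gamma\times\gamma$. The length of $\gamma$ inside any disc is at most a constant times the radius. Hence the integral of $\Gamma^2$ over either variable is $O(1/d)$, and the Schur test gives \eqref{L2}.
\end{proof}

\section{Asymptotics of resolvent products}\label{sec:products}

In this section we assume (A)--(E) and prove Theorem~\ref{thm:main}. We use three small powers of $N$,
\[
\kappa:=N^{3c_*\eps},\qquad\Lambda:=\kappa^{C_1},\qquad\Theta:=\Lambda^{C_2}=N^{\eps/12},
\]
so that $c_*=1/(36C_1C_2)$. First $C_1$ is chosen large, depending on $L$, so that $\Lambda$ exceeds every factor hidden in $\lk$ below. We write $a\lL b$ or $a=O_\Lambda(b)$ if $|a|\le\Lambda^Cb$ with an absolute constant $C$. Then $C_2$ is chosen so large that $\Theta/\Lambda$ exceeds every factor hidden in $\lL$.

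Fix $\zeta_1,\zeta_2\in\cR^\eps$ of modulus at most $N^{2c_*\eps}$. Then Lemma~\ref{lem:P} applies, and
\[
\cN_n:=N\Delta_n^2\ge\Theta^{24},\qquad\Delta_n\le2 .
\]

\subsection{Flow along the minors}

Let $H_n^\sigma$ be the upper left $n\times n$ corner of
\[
X^\sigma+D_{1/b^\sigma+S^{\sigma\sigma}\Pi_nb^\sigma},
\]
and let $G_n^\sigma$ be its inverse when it exists. Then $G_0^\sigma=0$ and $G_n^{j^*}=(G_n^j)^*$. By \eqref{EDE}, $H_N^j=X-\zeta_j$. Let $\cF_n$ be the $\sigma$-algebra generated by the $n\times n$ corner of $X$.

For each type, which we drop from the notation, and for $n\le m$, define
\begin{equation}\label{U}
U_{nm}w:=\Pi_n\big(w+S(\Pi_m-\Pi_n)P_mw\big).
\end{equation}
This is the unique vector supported on the first $n$ coordinates with $P_nU_{nm}w=\Pi_nP_mw$. Hence $U_{ln}U_{nm}=U_{lm}$. With $p_n:=(P_n)_{nn}$ and $q(w):=w_n+(SP_{n-1}w)_n$, the Schur complement formula gives
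\begin{align}
P_n&=P_{n-1}+p_n(e_n+P_{n-1}Se_n)(e_n^t+e_n^tSP_{n-1}),\label{Pstep}\\
U_{n-1,n}w&=\Pi_{n-1}\big(w+p_nq(w)Se_n\big).\label{Ustep}
\end{align}
By Lemma~\ref{lem:P},
\begin{equation}\label{smallstep}
\|p_nq(w)Se_n\|_\infty\lk\|w\|_\infty/(N\Delta_n).
\end{equation}

A \emph{weight} of type $(\sigma,\tau)$ at time $n$ is a vector $U^{\sigma\tau}_{nm}w$, where $m\ge n$ and $w$ is either $1$ or a column of one of $S,S^t,T,\ol T$. A \emph{chain} and a \emph{loop} of length $k$ at time $n$ are the expressions
\[
A=G_n^{\sigma_1}D_{w^1}G_n^{\sigma_2}\cdots D_{w^{k-1}}G_n^{\sigma_k},\qquad\cL=\cL_n(\mathbf w)=\tr AD_{w^k},
\]
where $w^j$ is a weight of type $(\sigma_j,\sigma_{j+1})$ at time $n$ and $\sigma_{k+1}=\sigma_1$. As part of the data, some weights of mixed type are \emph{marked}. We require that no three consecutive weights are marked, cyclically in the case of a loop. Both weights of a loop of length two may be marked. The \emph{size} of a chain or loop of length $k$ is
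\[
[\,\cdot\,]_n:=\Delta_n^{-3k/2}\Big(\frac{\Delta_n}{\mu_n}\Big)^{\#\{\text{marked weights}\}}\prod_j\|w^j\|_\infty .
\]
There are only polynomially many chains and loops of bounded length. By \eqref{sym}, the adjoint of a chain is a chain of the same size.

We center the loops and define their thresholds as follows:
\[
\begin{array}{lll}
k=1:&\cL_n^\circ:=\cL_n-(w^1)^t\Pi_nb^{\sigma_1},&\Psi_n:=\Theta\,[\cL]_n,\\[3pt]
k=2:&\cL_n^\circ:=\cL_n-(w^2)^tP_n^{\sigma_1\sigma_2}w^1,\qquad&\Psi_n:=\Theta^2[\cL]_n,\\[3pt]
k\ge3:\quad&\cL_n^\circ:=\cL_n,&\Psi_n:=\Lambda^{2k-5}\cN_n[\cL]_n.
\end{array}
\]
Let $\Omega_n\in\cF_n$ be the event that, for all $m\le n$, the matrices $H_m^\sigma$ are invertible and $|\cL_m^\circ|\le\Psi_m$ for all loops of length at most $12$ at time $m$.

\begin{proposition}\label{prp:loops}
The event $\Omega_N$ holds with very high probability, uniformly in $\zeta_1,\zeta_2$.
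\end{proposition}

The proof rests on the following lemma, which is proved in Section~\ref{sec:step}. Here $U_{nm}\mathbf w$ means that \eqref{U} is applied to each weight according to its type, keeping the marks.

\begin{lemma}\label{lem:step}
For each $n\ge1$ there is an event $\Xi_n$ of very high probability such that all $H_n^\sigma$ are invertible on $\Omega_{n-1}\cap\Xi_n$. For each loop of length at most $12$ at time $n$, there is an $\cF_n$-measurable variable $M_n$ with $\E[M_n|\cF_{n-1}]=0$ such that
\begin{align*}
\|M_n\|_{L^p}&\lk\frac{\Psi_n(\mathbf w)}{\Lambda\sqrt{N\Delta_n}}&&\text{for every fixed }p\ge2,\\
\big|\cL_n^\circ(\mathbf w)-\cL_{n-1}^\circ(U_{n-1,n}\mathbf w)-M_n\big|&\lk\frac{\Psi_n(\mathbf w)}{\Lambda N\Delta_n}&&\text{on }\Omega_{n-1}\cap\Xi_n .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prp:loops}]
Fix a loop of length $k\le12$ at time $m$. By \eqref{U},
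\[
\|U_{nm}w\|_\infty\lesssim\Big(1+\frac{m-n}N\|P_m\|_\infty\Big)\|w\|_\infty .
\]
By Lemma~\ref{lem:P}, the prefactor is $\lk1$, $\lk\Delta_n/\Delta_m$ and $\lk\mu_n/\mu_m$ for non-alternating, alternating and mixed types, respectively. We use the last bound for the marked weights. If the loop has $k'$ alternating weights, it follows that
\[
[\cL_n(U_{nm}\mathbf w)]_n\lk(\Delta_m/\Delta_n)^{3k/2-k'}[\cL_m(\mathbf w)]_m .
\]
The number $k'$ is even and at most $k$. So the exponent is positive, and it is at least $2$ when $k\ge3$. Hence $\Psi_n(U_{nm}\mathbf w)\lk\Psi_m(\mathbf w)$ for all $n\le m$.

Let $M_n$ be the variable that Lemma~\ref{lem:step} assigns to $\cL_n(U_{nm}\mathbf w)$. We have $\sum_n(N\Delta_n)^{-1}\lesssim\log N$. So the inequalities of Burkholder and Markov give
\[
\Big|\sum_{n\le m}M_n\Big|\lk\Psi_m(\mathbf w)/\Lambda
\]
with very high probability. Intersect these events, over all $m$ and all loops, with all $\Xi_n$. The resulting event has very high probability.

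On this event we show $\Omega_m$ by induction; $\Omega_0$ is trivial. If $\Omega_{m-1}$ holds, then Lemma~\ref{lem:step} applies for every $n\le m$. Telescoping from $\cL_0^\circ=0$ gives $|\cL_m^\circ(\mathbf w)|\lk\Psi_m(\mathbf w)/\Lambda$. By the choice of $C_1$, this implies $\Omega_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the loop at time $N$ with labels $(1,2^*)$ whose two weights equal $1$ and are marked. Its size is $(\Delta_*\mu_N^2)^{-1}\le\Gamma^2/\Delta_*$. Thus Proposition~\ref{prp:loops} gives \eqref{main} at the fixed pair $\zeta_1,\zeta_2$, with $\Theta^2=N^{\eps/6}$ in place of $N^\eps$. The loop with labels $(j,j^*)$ gives $\|(X-\zeta_j)^{-1}\|\le N$.

Put $\rho=N^{2c_*\eps}$, and take a union bound over the pairs from an $N^{-10}$-dense subset of $\cR^\eps\cap\{|\zeta|\le\rho\}$ of polynomial cardinality. When we move from one of these points to a point of $\cR^\eps$ within distance $N^{-10}$, the resolvent continues to exist and changes by $O(N^{-8})$. By \eqref{Lip} and Lemma~\ref{lem:P}, the quantities $\Delta_\zeta$, $K$ and $\Gamma$ change by $O(N^{-5})$. This proves (i) and (ii) for spectral parameters of modulus at most $\rho$, with $CN^{\eps/6}$ in place of $N^\eps$.

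The standard moment bound $\E\tr(XX^*)^p\le C_pN$ shows that $\|X\|<\rho$ with very high probability. This completes (i). If $|\zeta_1|\ge\rho$ and $\zeta_2\in\cR^\eps$, then $\Delta_{\zeta_1}=1$ and $1\le\Gamma\le2$ by \eqref{large}. The difference in \eqref{main} is holomorphic in $\zeta_1$ there and vanishes at infinity. So the maximum principle extends (ii) to $|\zeta_1|\ge\rho$, and likewise to $|\zeta_2|\ge\rho$. Part (iii) follows from (i), (ii) and $f(X)=-\frac1{2\pi\ii}\oint_\gamma f(\zeta)(X-\zeta)^{-1}\dd\zeta$.
\end{proof}

\subsection{Adding a row and a column: proof of Lemma~\ref{lem:step}}\label{sec:step}

We work on $\Omega_{n-1}$. Outside of it we set $M_n=0$, and $\Xi_n$ imposes no condition. We write $\Delta=\Delta_n$, $\cN=\cN_n$, $[\,\cdot\,]=[\,\cdot\,]_n$, $\Psi=\Psi_n$ and $G=G_{n-1}$. Note that $(N\Delta)^{-1}=\Delta/\cN$.

In this proof, chains and loops without a time subscript are built from $G$ and from weights at time $n$, and loops are centered at time $n-1$. They depend only on $\Pi_{n-1}w^j$. By \eqref{Ustep} and \eqref{smallstep}, this vector is a sum of two multiples of weights at time $n-1$, each of norm at most $2\|w^j\|_\infty$. So multilinearity gives
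\begin{equation}\label{apriori}
|\cL^\circ|\lesssim\Psi\qquad\text{for all loops of length at most }12 .
\end{equation}
With Lemma~\ref{lem:P}, this implies $|\cL|\lk\cN[\cL]$ for loops of length two that have an unmarked weight.

\medskip
\emph{Step 1: chains and loops of any length.} We claim that
\begin{equation}\label{schatten}
|A|_2\le\Lambda^{2k}\cN^{\max\{1/2,\,k/12\}}[A],\qquad|\cL|\le\Lambda^{2k}\cN^{\max\{1,\,k/12\}}[\cL]
\end{equation}
for all chains of length $k\ge1$, and all loops of length $k\ge2$ with an unmarked weight.

Cut at the unmarked weights. This leaves chains $B_j$ of lengths $l_j\le3$. For $p=2$ and $p=12/l_j$, the quantity $\tr(B_jB_j^*)^{p/2}$ is a loop of length $pl_j\le12$ and size $[B_j]^p$, whose new weights are unmarked. So \eqref{apriori} gives
\[
|B_j|_p\le\Lambda^{2l_j}\cN^{1/p}[B_j]
\]
for these two values of $p$, and by interpolation for all $p$ between them. Choose $1/p_j\in[l_j/12,1/2]$ with sum $\max\{1/2,k/12\}$ for a chain and $\max\{1,k/12\}$ for a loop. H\"older's inequality and the monotonicity of Schatten norms give \eqref{schatten}. The choice is impossible only for a loop that is cut into a single chain. Then $k\le3$, and the bound is already known.

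\medskip
\emph{Step 2: the shift of the diagonal.} The $(n-1)\times(n-1)$ corner of $H_n^\sigma$ differs from $H_{n-1}^\sigma$ by the corner of $b_n^\sigma D_{S^{\sigma\sigma}e_n}$. Its inverse is
\[
\wt G^\sigma=\sum_{i\ge0}(-b_n^\sigma)^i\,G^\sigma(D_{S^{\sigma\sigma}e_n}G^\sigma)^i .
\]
A tilde on a chain or loop means that every $G$ is replaced by $\wt G$. Each factor in the series adds one resolvent and one unmarked weight of norm $O(1/N)$. It multiplies the bounds \eqref{schatten} by at most $O_\Lambda(\cN^{1/12}N^{-1}\Delta^{-3/2})=O_\Lambda(\Delta^{1/2}\cN^{-11/12})$. So all series converge geometrically, and for lengths $1\le k\le13$,
\begin{equation}\label{tilde}
|\wt A|_2\lL\cN^{\max\{1/2,\,k/12\}}[A],\qquad|\wt\cL-\cL|\lL\Delta^{1/2}\cN^{(k-11)_+/12}[\cL].
\end{equation}
Let $\cL^{(j)}$ be obtained from $\cL$ by replacing its $j$-th resolvent with $G^{\sigma_j}D_{S^{\sigma_j\sigma_j}e_n}G^{\sigma_j}$. We keep the first order of the series and apply \eqref{tilde} to $\cL^{(j)}$. For $k\le12$ this gives
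\begin{equation}\label{shift}
\wt\cL+\sum_{j=1}^kb_n^{\sigma_j}\wt\cL^{(j)}=\cL+O_\Lambda\big(\Delta\,\cN^{(k-10)_+/12-1}[\cL]\big).
\end{equation}

\emph{Step 3: the rank one update.} Let $x^\sigma=(X^\sigma_{in})_{i<n}$ be the new column and $y^\sigma=(X^\sigma_{ni})_{i<n}$ the new row. They are independent of $\cF_{n-1}$. For a chain $A$ with first label $\sigma$ and last label $\tau$, write
\[
y^\sigma\wt Ax^\tau=\tr\wt AD_{S^{\tau\sigma}e_n}+Z_A .
\]
By (A) and (C), $\E[Z_A|\cF_{n-1}]=0$. Moreover,
\[
\E\big[|Z_A|^p\,\big|\,\cF_{n-1}\big]^{1/p}\le C_pN^{-1}|\wt A|_2 .
\]
This is the usual bound for quadratic forms: apply Burkholder's inequality once to the diagonal part and twice to each triangular part. Let $\Xi_n$ be the event that $|x_{nn}|\le\kappa N^{-1/2}$ and $|Z_A|\le\kappa N^{-1}|\wt A|_2$ for all chains of length at most $13$. From now on we work on $\Xi_n$. All bounds on $Z_A$ and $x_{nn}$ below also hold in the conditional $L^p$ norm.

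The Schur complement of the corner in $H_n^\sigma$ is
\[
\frac1{h^\sigma}:=\frac1{b_n^\sigma}+X_{nn}^\sigma+\sum_{i\le n}S_{ni}^{\sigma\sigma}b_i^\sigma-y^\sigma\wt G^\sigma x^\sigma=\frac1{b_n^\sigma}-V^\sigma-E^\sigma+O_\Lambda(\Delta/\cN).
\]
Here $V^\sigma:=Z_{G^\sigma}-X^\sigma_{nn}$, and $E^\sigma$ is the centered loop of length one with weight $S^{\sigma\sigma}e_n$. By \eqref{apriori} and \eqref{tilde},
\begin{equation}\label{h}
|V^\sigma|\lL\Big(\frac\Delta\cN\Big)^{1/2},\quad|E^\sigma|\lesssim\frac{\Theta\Delta^{1/2}}\cN,\quad h^\sigma=b_n^\sigma+(b_n^\sigma)^2(V^\sigma+E^\sigma)+O_\Lambda\Big(\frac\Delta\cN\Big).
\end{equation}
In particular the Schur complement does not vanish, $|h^\sigma|\le2\kappa$, and
\[
G_n^\sigma=\wt G^\sigma+h^\sigma(e_n-\wt G^\sigma x^\sigma)(e_n^t-y^\sigma\wt G^\sigma).
\]

Insert this into a loop of length $k\le12$ at time $n$. Let $J$ be the set of positions at which the rank one term is chosen. The chains that run from one element of $J$ to the cyclically next one, both included, are the \emph{arcs} of $J$. If $|J|=1$, there is one arc, of length $k+1$. Since $\wt G^\sigma e_n=0$ and $e_n^t\wt G^\sigma=0$, we obtain the identity
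\begin{equation}\label{expansion}
\cL_n=\wt\cL+\sum_{J\ne\emptyset}W_J,\qquad W_J:=\prod_{j\in J}h^{\sigma_j}\prod_{\text{arcs }A\text{ of }J}Q_A .
\end{equation}
Here $Q_A:=y^\sigma\wt Ax^\tau$ for an arc of length $l\ge3$, and $Q_A:=w_n+y^\sigma\wt Ax^\tau$ for an arc $A=G^\sigma D_wG^\tau$ of length two. Put $\alpha_A:=\Delta^2[A]$. Each weight lies in exactly one arc, so
\begin{equation}\label{count}
\sum_{\text{arcs}}(l-1)=k,\qquad\prod_{\text{arcs}}\alpha_A=\Delta^{|J|/2}[\cL].
\end{equation}

Let $E_A$ be the centered version of the loop $\tr AD_{S^{\tau\sigma}e_n}$, whose last weight is unmarked. Put $q_A=q(w)$ if $l=2$, and $q_A=0$ otherwise. By \eqref{sym} and \eqref{tilde},
\begin{equation}\label{Q}
Q_A=q_A+E_A+Z_A+O_\Lambda\big(\cN^{(l-11)_+/12-1}\alpha_A\big),\qquad|Z_A|\lL\cN^{\max\{1/2,\,l/12\}-1}\alpha_A .
\end{equation}
By Lemma~\ref{lem:P}, \eqref{apriori} and \eqref{schatten}, we have $|q_A|\lk\alpha_A$ and
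\begin{equation}\label{EA}
|E_A|\lesssim\alpha_A\cdot\begin{cases}\Theta^2/\cN,&l=2,\\ \Lambda^{2l-5},&3\le l\le12,\\ \Lambda^{26}\cN^{1/12},&l=13.\end{cases}
\end{equation}

Finally we expand the change of weights. Let $p_n^j$ and $q_j=q(w^j)$ be the quantities in \eqref{Ustep} for the $j$-th weight. Let $F_j$ be the centered loop in which $w^j$ is replaced by $S^{\sigma_j\sigma_{j+1}}e_n$. By \eqref{smallstep} and \eqref{apriori},
\begin{equation}\label{weights}
\Big|\cL_{n-1}^\circ(U_{n-1,n}\mathbf w)-\cL^\circ-\sum_{j=1}^kp_n^jq_jF_j\Big|\lk\frac\Psi{(N\Delta)^2}\le\frac\Psi{\Lambda N\Delta}.
\end{equation}
It remains to compare $\cL_n^\circ$ with $\cL^\circ+\sum_jp_n^jq_jF_j$. In each case $M_n$ will be a linear combination of variables $Z_A$ and $V^\sigma$ with $\cF_{n-1}$-measurable coefficients.

\medskip
\emph{Step 4: loops of length $3\le k\le12$.} The lemma allows a remainder $\lk\Lambda^{2k-6}\Delta[\cL]$ and a martingale term of size $\Delta^{1/2}\cN^{1/2}[\cL]$. We distinguish three kinds of sets $J$.

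If $J=\{j\}$, then $Q_A=\wt\cL^{(j)}+Z_A$. Both summands are $O_\Lambda(\Delta^{1/2}\cN^{1/12}[\cL])$. By \eqref{h},
\[
W_J=b_n^{\sigma_j}\wt\cL^{(j)}+b_n^{\sigma_j}Z_A+O_\Lambda(\Delta\cN^{-5/12}[\cL]).
\]
The first terms combine with $\wt\cL$ through \eqref{shift}. The second ones are put into $M_n$.

If $J=\{j,j+1\}$, there is an arc $A$ of length two and an arc $A'$ of length $k$, and $E_{A'}=F_j$. By \eqref{h}, \eqref{Q}, \eqref{EA} and Lemma~\ref{lem:P}, we have $h^{\sigma_j}h^{\sigma_{j+1}}Q_A=p_n^jq_j+O_\Lambda(\cN^{-1/2}\alpha_A)$ and $Q_{A'}\lL\alpha_{A'}$. Hence
\[
W_J=p_n^jq_jF_j+p_n^jq_jZ_{A'}+O_\Lambda(\Delta\cN^{-1/2}[\cL]).
\]
The first term is the one in \eqref{weights}. The second is $O_\Lambda(\Delta[\cL])$ and is put into $M_n$.

For every other $J$, all arcs have length at most $k-1\le11$. So $|Q_A|\lk\Lambda^{(2l-5)_+}\alpha_A$ by \eqref{Q} and \eqref{EA}. Either there are at least three arcs, or there are two arcs of length at least three. In both cases \eqref{count} gives $\sum(2l-5)_+\le2k-6$. Therefore $|W_J|\lk\Lambda^{2k-6}\Delta[\cL]$. This proves the lemma for $k\ge3$.

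\medskip
\emph{Step 5: loops of length $k\le2$.} By the choice of $C_2$, it suffices to obtain a remainder $O_\Lambda(\Theta^{k-1}\Delta\cN^{-1}[\cL])$ and a martingale term $O_\Lambda(\Delta^{1/2}\cN^{-1/2}[\cL])$. The error in \eqref{shift} is acceptable.

Let $J=\{j\}$, and abbreviate $b=b_n^{\sigma_j}$, $V=V^{\sigma_j}$, $E=E^{\sigma_j}$. The variable $\widehat Q:=Q_A-Z_A$ is $\cF_{n-1}$-measurable. We have $\widehat Q\lL\Delta^{1/2}[\cL]$ and $Z_A\lL\Delta^{1/2}\cN^{-1/2}[\cL]$. By \eqref{h},
\begin{equation}\label{short}
W_J=b\widehat Q+\big(bZ_A+b^2\widehat QV\big)+b^2\widehat QE+O_\Lambda(\Delta\cN^{-1}[\cL]).
\end{equation}
The bracket is put into $M_n$.

For $k=1$ we have $b\widehat Q=bw_n^1+b\wt\cL^{(1)}$. The first summand is the increment of the centering, and the second is absorbed by \eqref{shift}. Moreover $E=F_1$, and
\[
b^2\widehat QE=p_n^1q_1F_1+O_\Lambda(\Theta^3\Delta\cN^{-2}[\cL]).
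\]
Since $\Theta^3\le\cN$, the lemma follows for $k=1$.

For $k=2$ the term $b\widehat Q=b\wt\cL^{(j)}$ is absorbed by \eqref{shift}, and $b^2\widehat QE\lL\Theta\Delta\cN^{-1}[\cL]$ is acceptable. There remains $J=\{1,2\}$. Its arcs $A_1,A_2$ contain the weights $w^1,w^2$, so $E_{A_1}=F_2$ and $E_{A_2}=F_1$. Also $p_n^1=p_n^2=:p_n$. We multiply out \eqref{h} and \eqref{Q}, using $\Theta^2\le\cN^{1/2}$, and get
\begin{align*}
W_J={}&p_nq_1q_2+p_nq_1F_1+p_nq_2F_2\\
&+p_n\Big(q_1Z_{A_2}+q_2Z_{A_1}+q_1q_2\big(b_n^{\sigma_1}V^{\sigma_1}+b_n^{\sigma_2}V^{\sigma_2}\big)\Big)+O_\Lambda(\Theta\Delta\cN^{-1}[\cL]).
\end{align*}
By \eqref{Pstep}, $p_nq_1q_2$ is the increment of the centering. The next two terms are those in \eqref{weights}. The bracketed term is $O_\Lambda(\Delta\cN^{-1/2}[\cL])$ and is put into $M_n$. This completes the proof of Lemma~\ref{lem:step}.\qed

\section{Long time asymptotics}\label{sec:long}

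We assume (A)--(G). With $s=gt$ and $f(\zeta)=e^{s\zeta}$ we have $\E_{u_0}\|u_t\|_2^2=e^{-2t}\tr_Nf(X)f(X)^*$.

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
\emph{The right boundary.} By Proposition~\ref{prp:geo}, $\zeta^*\sim1$. The extensions from Lemma~\ref{lem:local} around the points of the line $\re\zeta=\zeta^*$ agree on their overlaps. So $b$ extends holomorphically to a half-plane $\re\zeta>\zeta^*-c$. We choose small constants $c_1\gg\eta\gg\delta$, in this order, and call $y\in\R$ \emph{critical} if $1-r(\zeta^*+\ii y)<\eta$. The critical $y$ form a bounded open set.

For critical $y$, the function $\lambda_y(z):=\lambda(z+\ii y,\ol z+\ii y)$ is holomorphic on $|z-\zeta^*|\le c_1$. It equals $r(z+\ii y)$ for real $z$. By \eqref{hopf}, $-\re\lambda_y'\sim1$ on this disc. Hence $\lambda_y$ takes the value $1$ exactly once there, at a real point, which is $\phi(y)$ by Lemma~\ref{lem:local}(i). Thus
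\begin{equation}\label{pole}
|1-\lambda_y(z)|\sim|z-\phi(y)|\qquad\text{for }|z-\zeta^*|\le c_1 .
\end{equation}
By Lemma~\ref{lem:local}(ii), $z\mapsto K(z+\ii y,\ol z+\ii y)$ has a simple pole at $\phi(y)$ with residue $\omega(y)\sim1$. The implicit function theorem gives the regularity of $\phi$ and $\omega$.

If $y$ is not critical, then $1-r(x+\ii y)\ge\eta/2$ for $|x-\zeta^*|\le3\delta$, so $\phi(y)<\zeta^*-3\delta$. It follows that $Y$ is open and consists of critical points, and that $\max\{\phi,\zeta^*-\delta\}$ is Lipschitz with a bounded constant. Since $\phi$ attains its maximum $\zeta^*$ and $\phi''=O(1)$,
\begin{equation}\label{Ilower}
I(s):=\frac1\pi\int_Ye^{2s\phi(y)}\omega(y)\,\dd y\gtrsim\frac{e^{2s\zeta^*}}{\sqrt{1+s}} .
\end{equation}
In particular $e^{2s(\zeta^*-\delta)}\lesssim e^{-\delta s}I(s)$.

\emph{The random error.} Put $d=\delta/(1+s)$. For a large constant $C$, let $\gamma$ be the boundary of
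\[
\cD=\big\{\zeta:\ |\im\zeta|<C,\ -C<\re\zeta<\max\{\phi(\im\zeta),\zeta^*-\delta\}+d\big\}.
\]
A point outside $\cD$ either satisfies $|\re\zeta-\zeta^*|\le3\delta$ or has distance $\gtrsim1$ from $\cC$. By the discussion above and \eqref{hull}, the bounds \eqref{regular} and $|\zeta|\gtrsim1$ hold at all such points. So $\C\setminus\cD\subset\cR^{\eps/2}$, and the proof of \eqref{L2} applies to this contour. Since $\|f\|_{L^2(\gamma)}^2\lesssim I(s)+e^{2s(\zeta^*-\delta)}\lesssim I(s)$, we obtain
\[
|\tr_Nf(X)f(X)^*-\mathcal K(f,f)|\lesssim N^{\eps-1}(1+s)^2I(s)
\]
for all $s\le N^{1/2-\eps}$, on the event of Theorem~\ref{thm:main}.

\emph{The contour integral.} It remains to show that $\mathcal K(f,f)=I(s)+O(e^{2s(\zeta^*-\delta)})$. Write $K=\avg{b_1\ol b_2}+K_0$. The first term contributes $\|\frac1{2\pi}\oint e^{s\zeta}b(\zeta)\dd\zeta\|_2^2$. This is $O(e^{2s(\zeta^*-\delta)})$, because the extension of $b$ lets us move the contour into $\re\zeta\le\zeta^*-\delta$.

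The identity preceding \eqref{entries} gives $|K_0|\lesssim\Gamma|\zeta_1\zeta_2|^{-2}$ for spectral parameters of modulus $\gtrsim1$. So for $K_0$ we may open both contours to the line $\re\zeta=\zeta^*+\delta$. Substitute $\zeta_1=z+\ii y$ and $\zeta_2=\ol z+\ii y$, and put $k_y(z):=K_0(z+\ii y,\ol z+\ii y)$. The contribution of $K_0$ becomes
\begin{equation}\label{inner}
\frac1\pi\int_\R\dd y\ \frac1{2\pi\ii}\int_{\re z=\zeta^*+\delta}e^{2sz}k_y(z)\,\dd z .
\end{equation}

Suppose that $y$ is not critical or that $|\im z|\ge\eta$. Then \eqref{geoGamma} gives $\Gamma\le C(\eta)$ in the limit $\re z\downarrow\zeta^*$. Since $\delta$ is small in terms of $\eta$, a Neumann series extends this bound to $|\re z-\zeta^*|\le3\delta$. In the remaining case \eqref{pole} applies. So $k_y$ is meromorphic in the strip $|\re z-\zeta^*|\le3\delta$, and its only possible pole is $\phi(y)$. At distance at least $\delta$ from $\phi(y)$,
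\[
|k_y(z)|\lesssim(1+|y+\im z|)^{-2}(1+|y-\im z|)^{-2},
\]
which is integrable in $y$ and $\im z$.

For each $y$, shift the inner contour in \eqref{inner} to one of the lines $\re z=\zeta^*-\delta$ and $\re z=\zeta^*-3\delta$, chosen at distance at least $\delta$ from $\phi(y)$. The residues with $y\in Y$ give $I(s)$. The other residues and the shifted integrals are $O(e^{2s(\zeta^*-\delta)})$ in total. This proves \eqref{odeformula}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ode}]
If all $t_{ij}\ge0$, then $\cR^c\subset\{|\zeta|\le\zeta^*\}$ by \cite[Proposition 7.2]{EKR}. Hence $\phi(0)=\zeta^*$ and $\phi(y)\le\zeta^*-y^2/(2\zeta^*)$. Laplace's method gives (i). Part (ii) follows from \eqref{Ilower} and $I(s)\lesssim e^{2s\zeta^*}$.

In (iii), the functions $r,\phi,\omega$ do not depend on $N$. By \eqref{pole}, $\zeta^*-\phi(y)\sim1-r(\zeta^*+\ii y)$ on $Y$. The right side is non-negative and real analytic on $\R$, and it tends to $1$ at infinity. So it has finitely many zeros, all of finite even order. By Laplace's method, a zero of order $2m$ contributes a positive multiple of $t^{-1/(2m)}$.
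\end{proof}

\appendix
\section{Computations for the examples}

\subsection{Example~\ref{ex:ginibre}}

Assume $d:=|\zeta_1|-1\le|\zeta_2|-1$ and write $G_j=(X-\zeta_j)^{-1}$. We have $\Gamma\sim|\zeta_1\ol\zeta_2-1|^{-1}\sim|1+K|$. Suppose that \eqref{main} holds with very high probability with $N^{-\eps}$ in place of $N^\eps$.

We use two classical facts, see \cite{HKPV}. First, the eigenvalues $\lambda_n$ form a determinantal process with the projection kernel
\[
J(z,z')=\frac N\pi e^{-N(|z|^2+|z'|^2)/2}\sum_{k<N}\frac{(Nz\ol{z'})^k}{k!} .
\]
Second, in the Schur form of $X$ the entries above the diagonal are i.i.d.\ complex Gaussians of variance $1/N$, independent of the eigenvalues.

Adding the $n$-th column $(x,\lambda_n)$ of the Schur form increases $\tr G_1G_2^*$ by
\[
\frac{1+x^*G_2^*G_1x}{(\lambda_n-\zeta_1)\ol{(\lambda_n-\zeta_2)}},
\]
where the resolvents are those of the previous corner. As in \cite{MC}, this recursion gives
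\begin{equation}\label{product}
1+\E[\tr_NG_1G_2^*\,|\,\lambda]=\prod_n(1+u(\lambda_n)),\qquad u(z):=\frac1{N(z-\zeta_1)\ol{(z-\zeta_2)}} .
\end{equation}
Let $\chi$ be the indicator function of $\{|z|\le1+d/2\}$, and let $\mathcal E$ be the event that all eigenvalues lie in this disc. It has very high probability by Theorem~\ref{thm:main}(i). The same recursion gives
\[
\E\,1_{\mathcal E}(1+\tr_NG_jG_j^*)^2\le\E\prod_n\Big(1+\frac{4\chi(\lambda_n)}{N|\lambda_n-\zeta_j|^2}\Big)\le\exp\Big(\frac4\pi\int\frac{\chi(z)\,\dd^2z}{|z-\zeta_j|^2}\Big)\le N^C .
\]
The middle step bounds a Fredholm determinant by the exponential of the trace. Thanks to this moment bound, the supposed estimate passes to the conditional expectation in \eqref{product}, up to a factor $2$. With the bounded function $h:=\chi\log|1+u|$, we conclude that
\begin{equation}\label{var}
\operatorname{Var}\sum_nh(\lambda_n)\lesssim N^{-2\eps}\big(\Gamma/(Nd)\big)^2 .
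\end{equation}

On the other hand, this variance equals $\frac12\iint|h(z)-h(z')|^2|J(z,z')|^2$. Since $Nd^2\ge N^{2\eps}$, we have $|J(z,z')|\gtrsim N$ when $|z|,|z'|\le1-d/2$ and $|z-z'|\le N^{-1/2}$. Put $z_0=(1-d)\zeta_1/|\zeta_1|$, $a_j=d/(\zeta_j-z_0)$ and $\theta=a_1\ol a_2/|a_1a_2|$. Then $|a_2|\le|a_1|=1/2$ and $|a_2|\sim d\Gamma$. In $C^2(\{|v|\le1/2\})$,
\[
h(z_0+dv)=\frac{|a_1a_2|}{Nd^2}\big(\psi(v)+o(1)\big),\qquad\psi(v):=\re\frac\theta{(1-a_1v)\ol{(1-a_2v)}} .
\]
We compute $2|\partial\psi(0)|=\big|\theta^3/2+|a_2|\big|$ and $\partial\ol\partial\psi(0)=|a_1a_2|\re\theta^2$. These cannot both be small, so $\int_{|v|\le1/4}|\nabla\psi|^2\gtrsim1$. Taylor expansion on the scale $N^{-1/2}\ll d$ now shows that the variance is $\gtrsim(\Gamma/(Nd))^2$. This contradicts \eqref{var}.

\subsection{Example~\ref{ex:hyp}}

Let $X_{ab}$, $1\le a\le b\le3$, be independent complex Ginibre matrices of size $M=N/3$ with variance $1/M$. Put $R_a(\zeta)=(X_{aa}-\zeta)^{-1}$. Take $\zeta_1=1+d$ with $d=N^{-1/4}$, and $\zeta_2=3$. Then $\Gamma\sim1$ and $\Delta_*\sim d$.

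Conditionally on the diagonal blocks, $\tr(X-\zeta_1)^{-1}(X^*-\ol\zeta_2)^{-1}-NK$ is a polynomial of degree four in Gaussian variables. One of its terms is
\[
-\tr R_1(\zeta_2)^*R_1(\zeta_1)X_{12}R_2(\zeta_1)X_{23}R_3(\zeta_1)R_3(\zeta_2)^*X_{13}^* .
\]
By the phase invariance of the blocks, this term is orthogonal to all others. Its conditional variance is
\[
M^{-3}\,|R_1(\zeta_2)^*R_1(\zeta_1)|_2^2\;|R_2(\zeta_1)|_2^2\;|R_3(\zeta_1)R_3(\zeta_2)^*|_2^2 .
\]
With probability tending to one, $\|X_{aa}\|\le3$ and, by Theorem~\ref{thm:main}, $|R_a(\zeta_1)|_2^2\sim M/d$. The variance is then $\gtrsim d^{-3}$. By Gaussian hypercontractivity and the Paley--Zygmund inequality, the left side of \eqref{main} is $\gtrsim N^{-1}d^{-3/2}$ with probability $\gtrsim1$. So \eqref{main} fails for $\eps<1/8$.

\subsection{Example~\ref{ex:quartic}}

Assumptions (A)--(G) hold with $L=2$ and $\varrho=a\sqrt\alpha$. Every solution of \eqref{EDE} is constant on the two groups, with values $b',b''$, say. In terms of $q=b'b''$ the equation reads
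\[
b'=-\frac{1-a\alpha q}\zeta,\qquad b''=-\frac{1-aq}\zeta,\qquad\zeta^2q=(1-a\alpha q)(1-aq).
\]
The condition $r<1$ is equivalent to $\alpha|b'|^2+|q|^2<1$.

On $\re\zeta\ge1/2$ we have $|\zeta^2+a|\ge1/4$. So for $a$ near $1/2$ and small $\alpha$, one root $q=(\zeta^2+a)^{-1}+O(\alpha)$ is analytic in $(\zeta,a,\alpha)$, and the other root has modulus larger than one. At $\alpha=0$ the boundary is the Cassini oval $|\zeta^2+a|=1$, that is,
\[
\phi(y)^2=\sqrt{1+4ay^2}-a-y^2=1-a+(2a-1)y^2-2a^2y^4+O(y^6).
\]
For $a=1/2$, its unique rightmost point is $1/\sqrt2$.

For small $\alpha$, the implicit function theorem and the symmetry $y\mapsto-y$ give
\[
\phi(y)^2=\beta_0+\beta_2y^2+\beta_4y^4+O(y^6)
\]
near $y=0$, with coefficients analytic in $(a,\alpha)$. At $(1/2,0)$ we have $\beta_2=0$, $\partial_a\beta_2=2$ and $\beta_4=-1/2$. Hence there is $a=a(\alpha)$ with $\beta_2=0$ and $\beta_4\le-1/4$. Then $y=0$ is the strict maximum of $\phi$ on a neighborhood independent of $\alpha$. By closeness to the Cassini oval, it is the unique global maximum. Thus $\zeta^*-\phi$ has a single zero, of order four.

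\end{document}
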